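\documentclass[a4paper]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\KK}{K^*\bar{K}^*}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{\bf Quark interchange and a unitarity limit on the OZI violation in $\eta_c\to\omega\phi$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

We study the rescattering contribution to $\eta_c\to\omega\phi$, for which BESIII has reported first evidence. The absorptive $\KK$ loop is obtained in closed form with both $K$ and $K^*$ exchange, and the two exchanges are shown to have opposite signs for every non-negative decreasing form factor. In the nonet limit, partial-wave unitarity of the exchange amplitude restricts this contribution to $BR_{\eta_c\to\KK}/36\simeq 1.9\times10^{-4}$, whatever the couplings and cut-off energies. We also sum the on-shell rescattering to all orders. The ratio of the $\omega\phi$ and $\KK$ rates is then $\tan^2\delta_2$, where $\delta_2$ is the $^3P_0$ phase shift of $I=2$ $\rho\rho$ scattering. Customary cut-off energies give branching ratios of a few times $10^{-5}$, as observed.

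\end{abstract}

\maketitle

The BESIII Collaboration has found $4.0\sigma$ evidence for $\eta_c\to\omega\phi$, with~\cite{bes3}
\be
\label{data}
BR_{\eta_c\to\omega\phi}=(3.86\pm0.92\pm0.62)\times10^{-5} .
\ee
Among the decays of $\eta_c$ into two vector mesons ($VV$), this is the one that requires a doubly Okubo-Zweig-Iizuka disconnected (DOZI) transition~\cite{ozi}. The others also proceed through singly disconnected (SOZI) ones. The measured rate lies below the central values expected from theory. Zhao~\cite{zhao} obtained $3.3\times10^{-4}$ from a factorization fit, and values between $4.6\times10^{-5}$ and $2.5\times10^{-3}$ from light-meson loops. The later fit of Wang, Liu and Zhao~\cite{wlz} gave $3.25\times10^{-4}$, with no contribution from charmed-meson loops. The most recent charmed-loop study~\cite{qwc} treats $\rho\rho$, $\omega\omega$ and $\phi\phi$ but not $\omega\phi$. To our knowledge, Ref.~\cite{zhao} remains the only calculation of the light-meson loop for this channel.

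The mechanism proposed there is $\eta_c\to\KK$ followed by $\KK\to\omega\phi$ through kaon exchange. Its weak point is the form factor, which moves the loop rate by two orders of magnitude. Lipkin~\cite{lipkin} and Geiger and Isgur~\cite{geiger} showed that loops with different hadrons can cancel in OZI-violating amplitudes, so a single exchange may also be misleading. One would like to know what the mechanism implies independently of these choices.

In this letter we first extract the DOZI strength from the data. We then evaluate the absorptive loop exactly, add the $K^*$ exchange, and derive an upper limit that contains no cut-off. The eigenvalue criterion behind the limit is that of Lee, Quigg and Thacker~\cite{lqt}. Finally, we relate the loop to an exotic phase shift. This step uses the separation of rescattering into quark interchange and annihilation, which is familiar from the quark model~\cite{barnes} and from $B$ decays~\cite{chy}. Numerical results and the limitations of the analysis are discussed at the end.

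The decay $\eta_c\to VV$ has a single Lorentz structure. We define reduced amplitudes by $BR=n|A|^2|{\bf p}|^3$, where ${\bf p}$ is the decay momentum and $n$ counts charge states and identical particles. Their moduli are listed in Table~\ref{tab-1}. The factorization scheme of Ref.~\cite{zhao} reads
\bea
\label{fact}
&& A_{\rho\rho}=g, \qquad A_{\KK}=gR, \qquad A_{\omega\phi}=\sqrt2\, gRr, \nonumber\\
&& A_{\omega\omega}=g(1+2r), \qquad A_{\phi\phi}=gR^2(1+r),
\eea
where $R$ describes SU(3) breaking and $r$ is the DOZI strength, which we allow to be complex. Since $\omega\phi$ and $\KK$ have almost the same momentum, their ratio needs no spatial form factor. Treating the errors as independent, we find
\be
\label{rexp}
\left(\frac{BR_{\eta_c\to\omega\phi}}{BR_{\eta_c\to\KK}}\right)^{1/2}=0.074\pm0.012, \qquad |r|=0.075\pm0.013 .
\ee

Ordinary $\omega$-$\phi$ mixing is an unlikely source of this number. Write $\omega=n\bar n\cos\vartheta-s\bar s\sin\vartheta$ and $\phi=n\bar n\sin\vartheta+s\bar s\cos\vartheta$, with $n\bar n=(u\bar u+d\bar d)/\sqrt2$ and $|\vartheta|\simeq3.3^\circ$~\cite{mixing}. Rotating the isoscalar amplitude matrix gives
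\be
A_{\omega\phi}=\frac12\tan2\vartheta\,(A_{\omega\omega}-A_{\phi\phi})+\frac{A_{ns}}{\cos2\vartheta},
\ee
where $A_{ns}$ is the amplitude for the ideal state $(n\bar n)(s\bar s)$. If $A_{\omega\omega}$ and $A_{\phi\phi}$ are in phase, the first term is $0.003\pm0.019$ in magnitude, while the data require $0.152\pm0.022$. It would suffice only for a relative phase of about $105^\circ$. We therefore turn to $A_{ns}$ and take the mixing to be ideal.

We normalize the decay amplitudes $f_j$ by $|f_j|^2=BR_j$, and the $J^P=0^-$ scattering amplitudes by $S=1+2iT$. Let $j=1$ denote the isoscalar $\KK$ state and $j=2$ denote $\omega\phi$. For a real exchange amplitude $\beta\equiv T_{21}$, the Cutkosky rule gives the on-shell loop as
\be
\label{cut}
f_2=i\beta f_1, \qquad BR^{\rm loop}_{\eta_c\to\omega\phi}=\beta^2\,BR_{\eta_c\to\KK}.
\ee
This absorptive part is also the quantity evaluated in Ref.~\cite{zhao}. We neglect the widths of the vector mesons.

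To calculate $\beta$, represent the incoming mesons by $3\times3$ flavor matrices $a,b$ and the outgoing ones by conjugate matrices $c,d$, each of unit norm. A vector meson with momentum $p$ and real polarization $e$ turns into one with $k$ and $e'$ through the vertices
\bea
\Gamma_P&=&\epsilon_{\mu\nu\alpha\beta}\,p^\mu e^\nu k^\alpha e'^\beta, \nonumber\\
\Gamma_V^\mu&=&-(p+k)^\mu\, e\cdot e'+2(k\cdot e)\,e'^\mu+2(p\cdot e')\,e^\mu ,
\eea
for pseudoscalar and vector exchange. The second is the Yang-Mills vertex of the usual effective Lagrangians for vector mesons. With nonet couplings, the $t$-channel amplitude is
\be
\label{born}
{\cal M}_t=\frac{g_P^2}{2}\,\Tr\big(\{a,c\}\{b,d\}\big)\frac{N_P\,{\cal F}_P(t)}{m_P^2-t}
-\frac{g_V^2}{2}\,\Tr\big([a,c][b,d]\big)\frac{N_V\,{\cal F}_V(t)}{m_V^2-t}.
\ee
Here $g_P=g_{\omega\rho\pi}$, $g_V=g_{\rho\rho\rho}$, and $m_{P,V}$ and ${\cal F}_{P,V}$ are the masses and form factors of the exchanged mesons. $N_P$ is the product of the two vertices $\Gamma_P$. $N_V$ is the contraction of the two vertices $\Gamma_V$ with $g_{\mu\nu}-q_\mu q_\nu/m_V^2$, where $q^2=t$. The minus sign expresses the repulsion between like charges.

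In the rest frame of the $\eta_c$, of mass $M$, each $K^*$ has mass $m$, energy $E=M/2$ and momentum $\pm p\,{\bf n}$. The $\phi$ and $\omega$ have momenta $\pm k\,{\bf n}'$ and energies $E_{\phi,\omega}=[M^2\pm(m_\phi^2-m_\omega^2)]/2M$. From now on $p$ and $k$ denote these magnitudes. With $z=\cos\theta={\bf n}\cdot{\bf n}'$,
\be
t=t_0+2pkz, \qquad t_0=m^2+(m_\phi^2+m_\omega^2-M^2)/2 .
\ee
Let ${\bf y}$ be the unit normal to the scattering plane, ${\bf x}={\bf y}\times{\bf n}$ and ${\bf x}'={\bf y}\times{\bf n}'$, oriented so that ${\bf n}'\cdot{\bf x}=-{\bf n}\cdot{\bf x}'=\sin\theta$. The $0^-$ state contains only transverse polarizations. It is $({\bf x}\otimes{\bf y}-{\bf y}\otimes{\bf x})/\sqrt2$ initially, and the same with ${\bf x}\to{\bf x}'$ finally. A product of vertices $\Gamma\,\tilde\Gamma$ therefore has the matrix element
\be
\label{proj}
\frac12\left[\Gamma^{xx'}\tilde\Gamma^{yy}+\Gamma^{yy}\tilde\Gamma^{xx'}-\Gamma^{xy}\tilde\Gamma^{yx'}-\Gamma^{yx'}\tilde\Gamma^{xy}\right],
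\ee
where the superscripts give the incoming and outgoing polarizations.

At the $\phi$ vertex, $\Gamma_P=(Ek\,{\bf n}'-E_\phi p\,{\bf n})\cdot({\bf e}\times{\bf e}')$, up to a sign common to both vertices. Its nonzero elements are
\be
\Gamma_P^{xy}=Ekz-E_\phi p, \qquad \Gamma_P^{yx'}=E_\phi pz-Ek .
\ee
At the $\omega$ vertex the momenta are reversed, so one replaces $E_\phi$ by $E_\omega$ and changes the sign. Equation~(\ref{proj}) then gives
\be
\label{NP}
N_P=\frac{M^2pk}{4}(1+z^2)-\left(E_\phi E_\omega p^2+E^2k^2\right)z .
\ee
For vector exchange, with ${\bf Q}=p\,{\bf n}+k\,{\bf n}'$, the time and space components at the $\phi$ vertex are
\bea
&&\Gamma_V^{yy}=(E+E_\phi,\ {\bf Q}), \qquad
\Gamma_V^{xx'}=z\,\Gamma_V^{yy}+\big(0,\ 2\sin\theta\,(p\,{\bf x}-k\,{\bf x}')\big), \nonumber\\
&&\Gamma_V^{xy}=(0,\ -2k\sin\theta\,{\bf y}), \qquad
\Gamma_V^{yx'}=(0,\ 2p\sin\theta\,{\bf y}).
\eea
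At the $\omega$ vertex $E_\phi\to E_\omega$ and the space components change sign. We also need $q\cdot\Gamma_V=(m^2-m_\phi^2)\,{\bf e}\cdot{\bf e}'$ at the first vertex and $-(m^2-m_\omega^2)\,{\bf e}\cdot{\bf e}'$ at the second. Using ${\bf Q}\cdot(p\,{\bf x}-k\,{\bf x}')=2pk\sin\theta$ and $m_V=m$, we obtain
\bea
\label{NV}
N_V&=&pk\,(8-6z^2)+Cz, \nonumber\\
C&=&(E+E_\phi)(E+E_\omega)+p^2+k^2+(m^2-m_\phi^2)(m^2-m_\omega^2)/m^2 .
\eea
A local four-vector vertex gives only terms proportional to $z$ in Eq.~(\ref{proj}), and drops out of the $J=0$ wave.

The massless limit provides two checks. There $N_P=t^2/4$, as for pseudoscalar exchange in light-by-light scattering. The $t$- and $u$-channel values of $N_V/(-t)$ add up to $2s^2/tu$ with $s=M^2$, which is the Yang-Mills helicity amplitude.

For degenerate vector mesons Eq.~(\ref{NP}) becomes $N_P=M^2t^2/16p^2$, with a double zero in the forward direction. The corresponding numerator in Ref.~\cite{zhao} is $t\,(2t-P_\phi\cdot P_\omega)$, where $P_{\phi,\omega}$ are the final four-momenta. It has only a simple zero, and we do not reproduce it. The nonet couplings $g_{\phi K^*K}=g_P/\sqrt2$ and $g_{\omega K^*K}=g_P/2$ contained in Eq.~(\ref{born}) also differ from those used there.

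For $K^{*+}K^{*-}\to\phi\,\omega$ both traces in Eq.~(\ref{born}) equal $1/\sqrt2$, and the isoscalar combination of charge states brings a factor $\sqrt2$. The $u$-channel term follows from $\phi\leftrightarrow\omega$ and $z\to-z$, and doubles the angular average $\langle\cdots\rangle=\frac12\int_{-1}^1dz\,(\cdots)$. Including the phase-space factor $\sqrt{pk}/8\pi M$, we arrive at
\be
\label{beta}
\beta=w-v, \qquad w=\frac{g_P^2\,{\cal I}_P}{16\pi M\sqrt{pk}}, \qquad v=\frac{g_V^2\,{\cal I}_V}{16\pi M\sqrt{pk}},
\qquad {\cal I}=2pk\left\langle\frac{N\,{\cal F}(t)}{\mu^2-t}\right\rangle ,
\ee
where $\mu=m_K$ for ${\cal I}_P$ and $\mu=m$ for ${\cal I}_V$.

{\it Both $w$ and $v$ are non-negative for any form factors that are non-negative and do not grow with $-t$.} To see this for $w$, note that Eq.~(\ref{NP}) is positive for $z\le0$. For $z>0$ it can be written as
\be
N_P=\frac{M^2pk}{4}(1-z)^2+(pE_\phi-kE)(kE-pE_\omega)\,z .
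\ee
The last product is positive because the $K^*$ is faster than the $\phi$ and slower than the $\omega$, and it vanishes for degenerate masses. For $v$, the function $h(z)={\cal F}_V/(m^2-t)$ is non-negative and non-decreasing. Since $C>0$, we have $N_V(z)>0$ for $0\le z\le1$. Hence
\be
\int_{-1}^1N_V\,h\,dz\ \ge\ \int_0^1\left[N_V(z)+N_V(-z)\right]h(-z)\,dz=2pk\int_0^1(8-6z^2)\,h(-z)\,dz\ \ge\ 0 .
\ee
Thus $K$ and $K^*$ exchange always interfere destructively in $\eta_c\to\omega\phi$. This is a cancellation of Lipkin's type~\cite{lipkin}, acting here between the exchanged mesons at a fixed intermediate state.

Both numerators have the form $N=n_0+n_1z+n_2z^2$, so the integrals are elementary. Define $z_\mu=(\mu^2-t_0)/2pk$, $z_\Lambda=(\Lambda^2-t_0)/2pk$ and
\be
\Phi(\zeta)\equiv\left\langle\frac{N(z)}{\zeta-z}\right\rangle=\frac{N(\zeta)}{2}\ln\frac{\zeta+1}{\zeta-1}-n_1-n_2\zeta .
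\ee
Partial fractions give the results for the three standard choices.

i) For ${\cal F}=1$,
\be
{\cal I}=\Phi(z_\mu).
\ee

ii) For the monopole ${\cal F}=(\Lambda^2-\mu^2)/(\Lambda^2-t)$,
\be
{\cal I}=\Phi(z_\mu)-\Phi(z_\Lambda).
\ee

iii) For the dipole ${\cal F}=[(\Lambda^2-\mu^2)/(\Lambda^2-t)]^2$,
\be
\label{dipole}
{\cal I}=\Phi(z_\mu)-\Phi(z_\Lambda)+(z_\Lambda-z_\mu)\,\Phi'(z_\Lambda).
\ee

We now remove the form factors from the problem. The same vertices that produce $\omega\phi$ also drive OZI-allowed transitions, and there the two exchanges add. Take the nonet limit, in which each nonet has a common mass and form factor. Bose symmetry makes the flavor wavefunction $\psi_{ab}$ of a $0^-$ pair symmetric. Expanding the traces in Eq.~(\ref{born}), we find that $T$ acts on such wavefunctions as
\bea
\label{XY}
&&T=\beta X+\sigma Y, \qquad \sigma=w+v, \nonumber\\
&&X=\frac12\left[\Tr(acbd)+\Tr(adbc)\right], \qquad Y=\frac12\left[\Tr(abdc)+\Tr(bacd)\right].
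\eea
The operator $X$ interchanges quarks between the mesons, while $Y$ annihilates a $q\bar q$ pair and creates another. The positivity of $w$ and $v$ means that
\be
\label{pos}
\sigma\ge|\beta| .
\ee

There are two flavor singlets. In an orthonormal Hermitian basis $t^a$ of the nonet they are $\psi^S_{ab}=\delta_{ab}$ and $\psi^D_{ab}=\Tr\,t^a\,\Tr\,t^b$, and Eq.~(\ref{fact}) at $R=1$ is $g(\psi^S+r\psi^D)$. The completeness relations $\sum_at^aBt^a=(\Tr B)\,{\bf 1}$ and $\sum_at^a\,\Tr\,t^a={\bf 1}$ give
\be
X\psi^S=\psi^D, \qquad Y\psi^S=3\psi^S, \qquad X\psi^D=Y\psi^D=\psi^S .
\ee
The singlet eigenvalues of $T$ are therefore the roots of
\be
\chi(\lambda)=\lambda^2-3\sigma\lambda-\beta(\sigma+\beta), \qquad
\lambda_\pm=\frac12\left[3\sigma\pm\sqrt{8\sigma^2+(\sigma+2\beta)^2}\,\right].
\ee
Wherever $\chi$ is non-positive, its argument cannot exceed $\lambda_+$. With $\kappa=(3+\sqrt{17})/2$, Eq.~(\ref{pos}) gives
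\bea
\chi(3|\beta|)&=&8|\beta|\,(|\beta|-\sigma)\le0 \qquad\qquad (\beta\le0), \nonumber\\
\chi(\kappa\beta)&=&(3\kappa+1)\,\beta\,(\beta-\sigma)\le0 \qquad (\beta\ge0),
\eea
where we used $\kappa^2=3\kappa+2$. So $\lambda_+\ge3|\beta|$ for negative $\beta$, and $\lambda_+\ge\kappa\beta$ for positive $\beta$.

The Cutkosky evaluation uses Eq.~(\ref{born}) as the physical scattering amplitude, so Eq.~(\ref{born}) must be admissible at least as the real part of one. Whatever other channels are open, the $VV$ block of a unitary $S$ matrix obeys $|1+2i\,u^TTu|\le1$ for every real unit vector $u$. Consequently $|u^T({\rm Re}\,T)u|\le1/2$, and $\lambda_+\le1/2$. We conclude that
\be
\label{bound}
-\frac16\le\beta\le\frac{1}{3+\sqrt{17}}, \qquad
BR^{\rm loop}_{\eta_c\to\omega\phi}\le\frac{1}{36}\,BR_{\eta_c\to\KK}=(1.9\pm0.3)\times10^{-4}.
\ee
No coupling constant or cut-off appears in this limit, and it is attained at $w=0$, $v=1/6$. If kaon exchange dominates, $1/36$ is replaced by $1/(3+\sqrt{17})^2\simeq1/51$, and the limit becomes $1.4\times10^{-4}$. The same ratios hold for any flavor-singlet pseudoscalar, such as $\eta_c(2S)$ or $\eta_b$.

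A weaker limit needs no assumption about the non-strange exchanges. The transitions from $\KK$ to $\rho\rho$, $\omega\omega$, $\phi\phi$ and $\omega\phi$ involve only $K$ and $K^*$ exchange. For degenerate external masses, Eq.~(\ref{XY}) gives their amplitudes as $\sqrt3\sigma/2$, $\sigma/2$, $\sigma$ and $\beta$. The transition probabilities cannot add up to more than one, so $4(2\sigma^2+\beta^2)\le1$. With Eq.~(\ref{pos}) this yields $\beta^2\le1/12$.

We next ask whether repeated rescattering changes Eq.~(\ref{cut}). Let ${\cal K}$ be a real $K$ matrix in the five isoscalar $VV$ channels and ${\cal P}$ a real production vector, so that~\cite{aitchison}
\be
(1-i{\cal K})f={\cal P}.
\ee
Assume that both obey the OZI rule, in the sense that no final or initial vector meson closes its own quark line. Then ${\cal P}_2=0$, and the only other channel to which $\omega\phi$ couples is $\KK$, through quark interchange. Identifying $\beta$ with ${\cal K}_{21}$, the $\omega\phi$ row reads
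\be
\label{allorder}
f_2=\frac{i\beta}{1-i{\cal K}_{22}}\,f_1 .
\ee
The element ${\cal K}_{22}$ vanishes for connected quark diagrams, and could only lower the rate. Equation~(\ref{cut}) thus holds to all orders of on-shell rescattering, without SU(3) symmetry. All annihilation effects are already contained in the measured $f_1$.

In the nonet limit, $X$ and $Y$ are the only single-trace operators on symmetric wavefunctions. The form ${\cal K}=\beta X+\sigma Y$ is then valid for any connected interaction, whichever mesons are exchanged. On $\rho^+\rho^+$ one has $X=1$ and $Y=0$, so $\beta$ is the tangent of the $I=2$ phase shift in the $^3P_0$ wave. Therefore
\be
\label{exotic}
r=i\tan\delta_2, \qquad \frac{BR_{\eta_c\to\omega\phi}}{BR_{\eta_c\to\KK}}=\tan^2\delta_2(s=M^2) .
\ee
This replaces the form factor by an on-shell observable. If two-vector rescattering saturates the decay, Eq.~(\ref{rexp}) requires $|\delta_2|=4.3^\circ\pm0.7^\circ$. A real DOZI source ${\cal P}_2$ changes Eq.~(\ref{allorder}) to $f_2={\cal P}_2+i\beta f_1$ for ${\cal K}_{22}=0$, which implies $|f_2|\ge|\beta\,{\rm Re}f_1|$. To first order in the rescattering, the value just quoted then becomes an upper limit on $|\delta_2|$. The sign of $\delta_2$ would identify the dominant exchange, being positive for the pseudoscalar and negative for the vector. Exotic scattering of vector mesons is accessible to quark models~\cite{barnes}, and $I=2$ $\rho\pi$ scattering has been computed on the lattice~\cite{woss}, although at lower energy than is needed here.

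For the numerical results we take $M=2.9841$, $m=0.8936$, $m_K=0.4956$, $m_\phi=1.01946$ and $m_\omega=0.78266$ GeV. In GeV units, $p=1.1949$, $k=1.1855$, $t_0=-2.8280$ and
\be
N_P=3.1534\,(1+z^2)-6.2998\,z, \qquad N_V=11.332+11.677\,z-8.499\,z^2 .
\ee
We keep the value $g_P^2=84/m_\omega^2$ of Ref.~\cite{zhao}, and set $g_V=g_{\rho\pi\pi}=6.0$ by universality. Table~\ref{tab-2} lists the results of Eq.~(\ref{dipole}), both for a common $\Lambda$ and for the widely used prescription $\Lambda=\mu+\alpha\times0.22$ GeV~\cite{ccs}.

With kaon exchange alone, the central cut-off of Ref.~\cite{zhao}, $\Lambda=1.0$ GeV, gives $(4.5\pm0.8)\times10^{-5}$, where the error is that of $BR_{\eta_c\to\KK}$. This agrees with Eq.~(\ref{data}). At equal $\KK$ input, our three kaon-exchange rates are smaller than those of Ref.~\cite{zhao} by factors of about 6 to 9. The ratios $\beta^2=0.046$ and $0.15$ implied there for $\Lambda=1.0$ and $1.2$ GeV exceed the limit in Eq.~(\ref{bound}).

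This agreement does not establish kaon dominance, since $K^*$ exchange is comparable for a common cut-off and larger for a common $\alpha$. The entries that include both exchanges and respect unitarity lie in the range $(0.7\sim7.7)\times10^{-5}$, and the measured rate is reached at $\alpha\simeq0.8$. This range is illustrative only. In particular $w-v$ can vanish, so the loop has no lower limit.

The $\rho\rho$ loop of Ref.~\cite{zhao} enters through the $\phi\rho\pi$ coupling. If that coupling is due to mixing, the loop is one of several terms of order $\vartheta$, and they should be kept together. Their sum in the nonet limit follows from rotating $\psi^S+r\psi^D$, which gives
\be
A_{\omega\phi}=gr\left(\sqrt2\cos2\vartheta+\frac12\sin2\vartheta\right).
\ee
The net change is only about $4\%$ in amplitude.

We have not obtained a parameter-free prediction of the full rate, for three reasons. First, Eq.~(\ref{bound}) is a statement about the $t$- and $u$-channel exchange model used as a physical amplitude. It need not hold if direct-channel poles are added, or if the exchanges serve only as input to a $K$ matrix. Equations~(\ref{allorder}) and (\ref{exotic}) do hold in those cases. Second, intermediate states other than two vector mesons are omitted, as in Ref.~\cite{zhao}. Third, the dispersive part is not determined. At large $M$ we have $N_V\to2M^2$ at fixed $t$, so that for the dipole
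\be
w\to0, \qquad v\to\frac{g_V^2}{8\pi}\int_0^\infty\frac{{\cal F}_V(-x)\,dx}{m^2+x}>0 .
\ee
With a constant $\eta_cVV$ vertex, the dispersion integral over $\beta$ then diverges logarithmically, and ${\rm Re}\,r$ requires a subtraction constant. Energy-dependent $\omega$-$\phi$ mixing~\cite{mixing} would also contribute to it.

The real part can be measured, because $|A_{\omega\omega}/A_{\rho\rho}|^2=1+4\,{\rm Re}\,r+4|r|^2$. For $|r|=0.075$, the ratio $BR_{\eta_c\to\omega\omega}/BR_{\eta_c\to\rho\rho}$ must lie between $0.24$ and $0.44$, and a purely absorptive $r$ gives $0.34$. Compared with Table~\ref{tab-1}, the absorptive value is too high by about two standard deviations, and the lower end by about one.

In summary, we have evaluated the absorptive $\KK$ loop in $\eta_c\to\omega\phi$ exactly with $K$ and $K^*$ exchange. The two exchanges subtract in the DOZI channel and add in the OZI-allowed annihilation channels. For this reason unitarity limits the loop, in the nonet limit, to $1/36$ of the $\KK$ rate for every admissible form factor. The limit is an order of magnitude below the upper end of the previous estimate, and the BESIII result lies a factor of five below it. Beyond the exchange model, on-shell two-vector rescattering is fixed to all orders by one exotic phase shift. A calculation of that phase shift, together with better data on $\eta_c\to\rho\rho$ and $\omega\omega$, would show how much of the observed OZI violation comes from rescattering.

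\begin{thebibliography}{99}

\bibitem{bes3} M. Ablikim {\it et al.} (BESIII Collaboration), Phys. Rev. D {\bf 112}, 012012 (2025), arXiv:2504.01823.

\bibitem{ozi} S. Okubo, Phys. Lett. {\bf 5}, 165 (1963); G. Zweig, CERN Report TH-412 (1964); J. Iizuka, Prog. Theor. Phys. Suppl. {\bf 37}, 21 (1966).

\bibitem{zhao} Q. Zhao, Phys. Lett. B {\bf 636}, 197 (2006), hep-ph/0602216.

\bibitem{wlz} Q. Wang, X.-H. Liu and Q. Zhao, Phys. Lett. B {\bf 711}, 364 (2012), arXiv:1202.3026.

\bibitem{qwc} X.-Y. Qi, Q. Wu and D.-Y. Chen, arXiv:2610.13837.

\bibitem{lipkin} H.J. Lipkin, Nucl. Phys. B {\bf 244}, 147 (1984); {\bf 291}, 720 (1987).

\bibitem{geiger} P. Geiger and N. Isgur, Phys. Rev. Lett. {\bf 67}, 1066 (1991); Phys. Rev. D {\bf 44}, 799 (1991).

\bibitem{lqt} B.W. Lee, C. Quigg and H.B. Thacker, Phys. Rev. D {\bf 16}, 1519 (1977). For the form $|{\rm Re}\,T|\le1/2$ see, e.g., L. Di Luzio and M. Nardecchia, arXiv:1706.01868.

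\bibitem{barnes} T. Barnes and E.S. Swanson, Phys. Rev. D {\bf 46}, 131 (1992); T. Barnes, N. Black and E.S. Swanson, Phys. Rev. C {\bf 63}, 025204 (2001), nucl-th/0007025.

\bibitem{chy} C.-K. Chua, W.-S. Hou and K.-C. Yang, Phys. Rev. D {\bf 65}, 096007 (2002).

\bibitem{mixing} M. Benayoun {\it et al.}, Eur. Phys. J. C {\bf 55}, 199 (2008); M. Gronau and J.L. Rosner, Phys. Lett. B {\bf 666}, 185 (2008), arXiv:0806.3584.

\bibitem{aitchison} I.J.R. Aitchison, Nucl. Phys. A {\bf 189}, 417 (1972).

\bibitem{woss} A.J. Woss {\it et al.}, JHEP {\bf 07}, 043 (2018), arXiv:1802.05580.

\bibitem{ccs} H.-Y. Cheng, C.-K. Chua and A. Soni, Phys. Rev. D {\bf 71}, 014030 (2005).

\bibitem{pdg} S. Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024) and 2025 update.

\end{thebibliography}

\begin{table}[ht]
\begin{tabular}{c|c|c|c|c}
\hline
Channel & $BR\ (\times10^{-3})$ & $|{\bf p}|$ (GeV) & \ $n$ \ & $|A|$ \\[1ex]
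\hline
$\rho\rho$ & $18\pm4$ & 1.275 & 3/2 & $2.41\pm0.27$ \\[1ex]
$\KK$ & $7.0\pm1.2$ & 1.196 & 2 & $1.43\pm0.12$ \\[1ex]
$\omega\omega$ & $2.7\pm0.9$ & 1.270 & 1/2 & $1.62\pm0.27$ \\[1ex]
$\phi\phi$ & $1.8\pm0.4$ & 1.089 & 1/2 & $1.67\pm0.19$ \\[1ex]
$\omega\phi$ & $0.0386\pm0.0111$ & 1.185 & 1 & $0.152\pm0.022$ \\[1ex]
\hline
\end{tabular}
\caption{Data for $\eta_c\to VV$~\cite{pdg,bes3} and the reduced amplitudes, in units of $(10^{-3}\,{\rm GeV}^{-3})^{1/2}$.}
\label{tab-1}
\end{table}

\begin{table}[ht]
\begin{tabular}{c|c|c|c|c|c|c|c}
\hline
Exchange & Form factor & $w$ & $v$ & $\beta$ & $\lambda_+$ & $BR^{\rm loop}\ (\times10^{-5})$ & Ref.~\cite{zhao} $(\times10^{-5})$ \\[1ex]
\hline
$K$ & $\Lambda=0.7$ GeV & 0.0127 & 0 & 0.013 & 0.05 & 0.11 & 1.55 \\[1ex]
$K$ & $\Lambda=1.0$ GeV & 0.0797 & 0 & 0.080 & 0.28 & 4.5 & 47.6 \\[1ex]
$K$ & $\Lambda=1.2$ GeV & 0.154 & 0 & 0.154 & 0.55 & (17) & 159 \\[1ex]
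\hline
$K+K^*$ & $\Lambda=1.0$ GeV & 0.0797 & 0.0340 & 0.046 & 0.36 & 1.5 & \\[1ex]
$K+K^*$ & $\Lambda=1.2$ GeV & 0.154 & 0.203 & $-0.049$ & 1.06 & (1.7) & \\[1ex]
$K+K^*$ & $\alpha=0.5$ & 0.0036 & 0.0361 & $-0.033$ & 0.12 & 0.74 & \\[1ex]
$K+K^*$ & $\alpha=0.75$ & 0.0082 & 0.0738 & $-0.066$ & 0.24 & 3.0 & \\[1ex]
$K+K^*$ & $\alpha=1.0$ & 0.0147 & 0.120 & $-0.105$ & 0.40 & 7.7 & \\[1ex]
$K+K^*$ & ${\cal F}=1$ & 2.25 & 2.45 & $-0.20$ & 14 & (29) & \\[1ex]
\hline
\end{tabular}
\caption{The absorptive $\KK$ contribution to $\eta_c\to\omega\phi$, with the dipole form factor except in the last row. The eigenvalue $\lambda_+$ is the nonet expression evaluated with the listed $w$ and $v$. Rates in brackets violate $\lambda_+\le1/2$. We use $BR_{\eta_c\to\KK}=7.0\times10^{-3}$, while the last column was obtained with $10.4\times10^{-3}$. The measured branching ratio is $(3.86\pm1.11)\times10^{-5}$.}
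\label{tab-2}
\end{table}

\end{document}
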